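# The Capacity Region of the Wireless Fading Interference Channel with Arbitrary CSIT to Within a Doubly Logarithmic Gap

Claude

*Autonomous unpublished manuscript*

***Abstract:*** **We study the two-user Gaussian fading Interference Channel (IC) whose state is drawn from an arbitrary law, independently once every $T\ge1$ symbols. The Channel State Information at each Transmitter (CSIT) is an arbitrary function of the state, possibly a constant. Farsani proved that the Han-Kobayashi (HK) region is within one bit of capacity when each transmitter knows its own Interference to Noise Ratio (INR). Here that hypothesis is removed. We derive a new outer bound and show that the HK region, with tree-structured auxiliaries, is within $5.3+H/T$ bits of it. The quantity $H$ is the conditional entropy of a rounded logarithmic INR given the CSIT, for whichever cross link makes it smaller. Hence the gap is at most 5.3 bits when just one transmitter knows its INR, and it is $O(\log\log \mathrm{INR})$ for every fading law and every CSIT. A second estimate shows that the gap falls to one bit as $T\to\infty$, even with no CSIT. The converse method also gives the exact capacity region of the binary fading IC. An example shows that arbitrary memory in the state cannot be allowed. Whether a universal constant suffices for all laws at $T=1$ is left open.**

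## I. INTRODUCTION

A wireless transmitter disturbs receivers other than its own, and it often does not know how strongly. The two-user fading IC is the simplest model with both features. For fixed gains, Etkin, Tse and Wang (ETW) [2] showed that the HK scheme [3], [4] is within one bit of capacity. Their scheme makes the private signal arrive at the other receiver's noise level. Farsani [1] extended this result to ergodic fading, assuming that each transmitter knows the current magnitude of its cross link. Without that knowledge the noise level cannot be located, and less is known. Sebastian, Karakus and Diggavi [5] obtained a gap of $1+c_{JG}$ bits with no CSIT, where $c_{JG}$ is the logarithmic Jensen gap of the fading. This gives 1.83 bits for Rayleigh fading, but $c_{JG}$ is unbounded over fading laws and is infinite for on-off links. Zhu and Guo [6], building on the broadcast channel results of Tse and Yates [7], obtained 12.772 bits for all magnitude laws when one cross link is absent. With both cross links present, even the binary on-off model was left open in its moderate interference regime [8], [9]. Multilevel superposition is within one bit for the finite-state compound IC [10], but there the state is fixed for the whole codeword.

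In this paper, we treat every fading law and every CSIT. The four links may be dependent, and the state is independent from block to block. For fast fading, the gap we prove is at most $6.8+\log(1+C)$ bits, where $C$ is the smaller of the capacities of the two cross links. To our knowledge, this is the first characterization of even the generalized degrees of freedom region for general fading laws. The gap is at most 5.3 bits if one transmitter knows its INR, which includes and sharpens the one-sided result of [6]. The dependence on $c_{JG}$ in [5] becomes logarithmic, and only one link needs a finite $c_{JG}$. For long fading blocks, the one-bit gap of [1] is approached with no assumption on the CSIT.

The converse attaches to each code two *profiles*, which record how much of each signal level is private. Its main step shows that a single pair of profiles satisfies all the genie-aided constraints at both receivers simultaneously. For achievability, the HK auxiliary is a random tree of Gaussian vectors shaped by the profile, and the input is a random leaf. The inputs are exactly Gaussian, but they are not jointly Gaussian with the auxiliaries.

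Section II fixes the model and notation. Section III contains the results and their proofs.

## II. PRELIMINARIES AND DEFINITIONS

Logarithms are to base 2, $\mathrm e=2.718\ldots$, $\psi(x)=\log(1+x)$ and $a\wedge b=\min(a,b)$. Throughout, $i,k\in\{1,2\}$, $j=3-i$ and $A\subseteq\{1,2\}$. All functions are measurable.

***The Channel:*** In block $t$, receiver $i$ observes

$$Y_{i,t}=S_{i1,t}X_{1,t}+S_{i2,t}X_{2,t}+Z_{i,t}\in\mathbb C^T, \tag{1}$$

where the noise is white and $Z_{i,t}\sim\mathcal{CN}(0,\mathbf I_T)$. The states $\boldsymbol S_t=(S_{ik,t})\in\mathbb C^4$ are i.i.d. over $t$ and independent of the noise. Their law is arbitrary subject to $\mathbb E|S_{ik}|^2<\infty$. The case $T=1$ is fast fading. The receivers know the state. As in [1], transmitter $i$ knows $E_{i,t}=\xi_i(\boldsymbol S_t)$, for an arbitrary function $\xi_i$ with values in a standard Borel space.

*Encoding and decoding:* A code with $n$ blocks has independent uniform messages $M_i$ of $nTR_i$ bits. Its inputs $X_{i,t}=x_{i,t}(M_i,E_{i,t})$ satisfy $\sum_t\mathbb E\|X_{i,t}\|^2\le nTP_i$. Receiver $i$ estimates $M_i$ from $(Y_i^n,\boldsymbol S^n)$. The capacity region is the closure of the set of rate pairs attainable with vanishing average error probability.

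A *power policy* is a function $\varphi_k\ge0$ with $\mathbb E\varphi_k(E_k)\le P_k$. Given two policies, put

$$g_{ik}=|S_{ik}|^2\varphi_k(E_k),\qquad N_i=\psi(g_{ji}),\qquad \Gamma_i(u_1,u_2)=\psi\big(g_{i1}2^{-u_1}+g_{i2}2^{-u_2}\big).$$

Thus $N_i$ is the interference caused by transmitter $i$, on a logarithmic scale. Both $N_i$ and $\Gamma_i(0,0)$ are integrable.

***The HK Polygon:*** For a real array $c=(c_i^A)$, let $\mathcal P(c)$ be the set of $(R_1,R_2)\in\mathbb R^2$ such that, for $i=1,2$,

$$\begin{aligned}R_i&\le c_i^{\{j\}}, & R_1+R_2&\le c_i^{\{1,2\}}+c_j^{\emptyset},\\ R_1+R_2&\le c_1^{\{1\}}+c_2^{\{2\}},\qquad & 2R_i+R_j&\le c_i^{\{1,2\}}+c_i^{\emptyset}+c_j^{\{j\}}.\end{aligned}\tag{2}$$

Three properties follow by inspection.

- **(P1)** For real $\sigma_1,\sigma_2$, replacing $c_i^A$ by $c_i^A+\sum_{k\in A}\sigma_k-\sigma_j$ leaves $\mathcal P(c)$ unchanged.
- **(P2)** If $R_i\le c_i^A$ for all $i$ and $A$, then $(R_1,R_2)\in\mathcal P(c)$.
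- **(P3)** If $(R_1,R_2)\in\mathcal P(c)$ and $\hat c_i^A\ge c_i^A-\Delta_i$ for all $i$ and $A$, then $(R_1-\Delta_1,R_2-\Delta_2)\in\mathcal P(\hat c)$.

We use the HK theorem in the form of [4] and [1, eq. (3)], with one block as one letter. Let $U_1,U_2,\boldsymbol S$ be independent. Let $X_k$ be generated from $(U_k,E_k)$ and private randomness, within the power constraint. Then every nonnegative pair in $\mathcal P(\hat c)$ is achievable, where $U_A=(U_k)_{k\in A}$ and

$$T\hat c_i^A=I(X_1,X_2;Y_i|U_A,\boldsymbol S)-I(X_j;Y_i|X_i,U_j,\boldsymbol S). \tag{3}$$

One may also condition throughout on a time-sharing variable. The closure of the set of all such pairs is denoted by $\mathfrak R_{HK}$.

***Definition:*** A pair $(R_1,R_2)$ is *within* $(\Delta_1,\Delta_2)$ of $\mathfrak R_{HK}$ if $((R_1-\Delta_1)^+,(R_2-\Delta_2)^+)\in\mathfrak R_{HK}$. The *gap* is at most $\Delta$ if every pair in the capacity region is within $(\Delta,\Delta)$ of $\mathfrak R_{HK}$.

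## III. MAIN RESULTS

We begin with the inner bound, then prove the outer bound, and then compare the two. An exact result and a counterexample follow.

A *tree* for user $k$ is a nondecreasing sequence $\lambda_{k,0},\lambda_{k,1},\ldots$ in $[0,\infty]$, which may depend on $E_k$. Let $\nu_k$ be the law of $\lambda_{k,\Theta}$ given $E_k$, where $\Theta$ is independent with $\Pr(\Theta=r)=2^{-r-1}$, $r\ge0$. Let $\nu_k^A=\nu_k$ if $k\in A$, and let $\nu_k^A$ be the point mass at 0 otherwise. For $0<\rho\le1$, put

$$\omega(\rho)=\log\mathrm e-\rho^{-1}\log(1+\rho)\le\tfrac\rho2\log\mathrm e.$$

***Proposition 1)*** *Fix two policies, two trees and $\rho\in(0,1]$. Define*

$$\hat J_i^A=-\omega(\rho)-\frac1{\rho T}\,\mathbb E\log\sum_{u_1,u_2}\Big[\nu_1^A(u_1)\,\nu_2^A(u_2)\,2^{-T\Gamma_i(u_1,u_2)}\Big]^\rho, \tag{4}$$

$$\hat L_i=\mathbb E\inf_{r\ge0}\Big[\frac rT+\psi\big(g_{ji}2^{-\lambda_{i,r}}\big)\Big]. \tag{5}$$

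*Then there are auxiliaries and inputs for which (3) satisfies $\hat c_i^A\ge\hat J_i^A-\hat L_j$ for all $i$ and $A$.*

*Proof of Proposition 1)* For each user, let $U=(W_b)$ be a family of independent $\mathcal{CN}(0,\mathbf I_T)$ vectors indexed by the finite binary strings, including the empty string. The private randomness consists of fair bits $B=(B_1,B_2,\ldots)$ and a vector $V\sim\mathcal{CN}(0,\mathbf I_T)$. With $\lambda_{-1}=0$ and $\lambda_\infty=\lim_r\lambda_r$, send $X=\sqrt{\varphi(E)}\,\tilde X$, where

$$\tilde X=\sum_{r\ge0}\big(2^{-\lambda_{r-1}}-2^{-\lambda_r}\big)^{1/2}W_{B_1\ldots B_r}+2^{-\lambda_\infty/2}V. \tag{6}$$

Given the state, $\tilde X\sim\mathcal{CN}(0,\mathbf I_T)$. The sum of the terms up to index $r$ is a function of $(U,B_1,\ldots,B_r)$, and the remainder is $\mathcal{CN}(0,2^{-\lambda_r}\mathbf I_T)$.

Fix the state. Revealing $r$ bits of $B$ shows that

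$$I(X_j;Y_i|X_i,U_j)\le r+T\psi\big(g_{ij}2^{-\lambda_{j,r}}\big)$$

for every $r$. This bounds the second term of (3) by $T\hat L_j$.

For the first term, let $Y'$ be a conditionally independent copy of $Y_i$ given $U_A$, generated with fresh (primed) variables. For $k\in A$, let $\Theta_k$ be the number of initial bits on which $B_k$ and $B_k'$ agree, and put $\Lambda_k=\lambda_{k,\Theta_k}$. For $k\notin A$, put $\Lambda_k=0$. The pair $\Lambda=(\Lambda_1,\Lambda_2)$ has law $\nu_1^A\otimes\nu_2^A$ and is independent of all unprimed variables. Hence the conditional density of $Y_i$ given $U_A$ is

$$\phi(y|U_A)=\sum_u\nu_1^A(u_1)\nu_2^A(u_2)\,\phi_u(y),$$

where $\phi_u$ is the density of $Y'$ given the unprimed variables and $\Lambda=u$.

Let $\mathcal G$ be generated by both users' $B$ and $V$, the noise, and the vectors $W_b$ on the two transmitted paths. It determines $Y_i$. Let $\bar y_u$ be the contribution to $Y_i$ of the terms of (6) shared by $Y_i$ and $Y'$ when $\Lambda=u$, and put $v_u=2^{\Gamma_i(u)}$. Given $\mathcal G$ and $\Lambda=u$, the copy $Y'$ is $\mathcal{CN}(\bar y_u,v_u\mathbf I_T)$. Also, $Y_i-\bar y_u\sim\mathcal{CN}(0,v_u\mathbf I_T)$. Jensen's inequality conditional on $\mathcal G$ therefore gives

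$$\mathbb E\big[\phi_u(Y_i)^\rho\big]\le\mathbb E\Big[\big((\pi v_u)^{-T}\mathrm e^{-\|Y_i-\bar y_u\|^2/v_u}\big)^\rho\Big]=(\pi v_u)^{-\rho T}(1+\rho)^{-T}.$$

Now use $h(Y_i|U_A)\ge-\rho^{-1}\log\mathbb E[\phi(Y_i|U_A)^\rho]$ and $(\sum a_u)^\rho\le\sum a_u^\rho$. Subtracting $h(Z_i)=T\log\pi\mathrm e$ and averaging over the state shows that the first term of (3) is at least $T\hat J_i^A$. ■

***Remark 1:*** The constant tree $\lambda_{k,r}=N_k$ is essentially the power split of [1], [2], and it is available only if transmitter $k$ knows $N_k$. The parameter $\rho$ is Gallager's device [11]. Discrete signal layers were used for fading channels in [6], [7] and for the static IC in [12].

We turn to the converse. A *profile* for user $k$ is a function

$$f_k(e,u)=\int_0^us_k(e,x)\,dx,\qquad 0\le s_k\le1.$$

We abbreviate $f_k(E_k,u)$ to $f_k(u)$.

Fix a code, and define the policies $\varphi_k(e)=\frac1{nT}\sum_t\mathbb E\|x_{k,t}(M_k,e)\|^2$. Put $\tilde X_{k,t}=X_{k,t}/\sqrt{\varphi_k(E_{k,t})}$, with $0/0=0$. Let $\kappa_{k,t}(e)$ be the power per coordinate of $\tilde X_{k,t}$ given $E_{k,t}=e$. Then $\frac1n\sum_t\kappa_{k,t}(e)\le1$.

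A *level* for user $k$ is a nonnegative integrable random variable $w$, jointly distributed with $E_k$. Take i.i.d. copies $(E_{k,t},w_t)$ independent of $M_k$, and fresh standard Gaussian noises $Z_t'$. Define

$$G_t^w=(2^{w_t}-1)^{1/2}\tilde X_{k,t}+Z_t',\qquad I_k(w)=\frac1{nT}I\big(M_k;(G_t^w)_{t\le n}\,\big|\,E_k^n,w^n\big).$$

The number $I_k(w)$ depends only on the law of $(E_k,w)$. Two standard facts will be used.

- **(F1)** If $w\ge w'$, observing $G_t^w$ is equivalent to observing $G_t^{w'}$ together with an *increment* $G_t'$. The increment is an observation with independent noise and signal to noise ratio $2^{w_t}-2^{w_t'}$. In particular, $I_k(w)\ge I_k(w')$.
- **(F2)** A vector of power $\kappa$ per coordinate can be estimated linearly from an observation at level $u$, with mean square error per coordinate $\varepsilon(\kappa,u)=\kappa/(1+(2^u-1)\kappa)$. This function is increasing and concave in $\kappa$, and $\varepsilon(1,u)=2^{-u}$.

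The user index is omitted in the next two lemmas.

***Lemma 1)*** *For every level $N$ there is a profile $f$ such that*

$$I(w)-I(N)\le\mathbb Ef(w)-\mathbb Ef(N) \tag{7}$$

*for every level $w$ with either $w\ge N$ almost surely or $w\le N$ almost surely.*

*Proof of Lemma 1)* Let $\Omega_t=(E_{t'},N_{t'},G^N_{t'})_{t'\ne t}$. For constant $u\ge0$, define

$$f(e,u)=\frac1{nT}\sum_tI(M;G_t^u\,|\,\Omega_t,E_t=e).$$

Clearly $f(e,0)=0$. For $u>u'$, facts (F1) and (F2), the Gaussian bound on entropy and Jensen's inequality give

$$0\le f(e,u)-f(e,u')\le\frac1n\sum_t\psi\big((2^u-2^{u'})\,\varepsilon(\kappa_t(e),u')\big)\le u-u'.$$

So $f$ is a profile.

Let $\Sigma=(E^n,N^n,w^n)$, and let $G_t'$ be the increment between the two levels. Given $(M,\Sigma)$, the increments and the lower-level observations are all independent. Moreover, $(E_t,N_t,w_t)$ is independent of $(M,\Omega_t)$.

If $w\ge N$, then

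$$nT[I(w)-I(N)]\le\sum_tI\big(M;G_t'\,\big|\,(G_{t'}^N)_{t'\le n},\Sigma\big)=nT\,\mathbb E[f(w)-f(N)].$$

If $w\le N$, then

$$\begin{aligned}nT[I(N)-I(w)]&=\sum_tI\big(M;G_t'\,\big|\,(G_{t'}^w)_{t'\le n},(G'_{t'})_{t'<t},\Sigma\big)\\&\ge\sum_tI\big(M;G_t'\,\big|\,(G_{t'}^w)_{t'\le n},(G'_{t'})_{t'\ne t},\Sigma\big)=nT\,\mathbb E[f(N)-f(w)].\end{aligned}$$

The inequality holds because the extra conditioning cannot raise the entropy of $G_t'$ and does not change its entropy given $M$. In the last equality, (F1) identifies $(G_{t'}^w,G_{t'}')$ with $G_{t'}^N$ for $t'\ne t$. ■

A direct link need not be comparable with the cross link. The next lemma handles this.

***Lemma 2)*** *Let $N$ and $u\ge u'$ be levels, and let $\theta\in[0,1]$. There is a profile $f$ for which*

$$\delta(w)=\mathbb Ef(w)-\mathbb Ef(N)-I(w)+I(N)$$

*satisfies $\theta\delta(u)+(1-\theta)\delta(u')\ge0$, and $\delta(w)\ge0$ for every level $w\le N$.*

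*Proof of Lemma 2)* Using an independent coin, let $\bar u$ equal $u$ with probability $\theta$ and $u'$ otherwise. Apply Lemma 1 with reference level $\bar u$ to both $u$ and $u'$, and average. The right sides cancel, so

$$\theta I(u)+(1-\theta)I(u')\le I(\bar u). \tag{8}$$

Put $a(e,x)=\Pr(\bar u>x|E=e)$ and $b(e,x)=\Pr(N>x|E=e)$. Given $E$, couple $\bar u$ and $N$ through their quantile functions. Their maximum $u^*$ then has conditional tail $\max(a,b)$.

Let $f^0$, with slope $s^0$, be the profile of Lemma 1 for $N$. Let $f$ have slope $s=s^0\,\mathbb 1(a>b)$. Then

$$I(\bar u)-I(N)\le I(u^*)-I(N)\le\mathbb E\int_0^\infty s^0(a-b)^+dx=\mathbb Ef(\bar u)-\mathbb Ef(N).$$

Together with (8), this proves the first claim. If $w\le N$, then $s\le s^0$ gives

$$I(N)-I(w)\ge\mathbb E[f^0(N)-f^0(w)]\ge\mathbb E[f(N)-f(w)],$$

which is the second claim. ■

Now put $J_i=\frac1{nT}I(M_1,M_2;Y_i^n|\boldsymbol S^n)$.

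***Lemma 3)*** *Let $u_1,u_2\ge0$ be bounded random variables jointly distributed with $\boldsymbol S$. Then*

$$J_i\le I_i(u_i)+I_j(u_j\wedge N_j)+\mathbb E\Gamma_i(u_1,u_2).$$

*Proof of Lemma 3)* Take $i=1$. Let $\Sigma=(\boldsymbol S_t,u_{1,t},u_{2,t})_{t\le n}$ consist of i.i.d. copies, independent of the messages and noises. Put $\mathcal T=\{t:u_{2,t}\ge N_{2,t}\}$. Let $O$ collect the following:

- the observations $G_{1,t}$ of user 1 at level $u_1$, for all $t$;
- the observations $G_{2,t}$ of user 2 at level $u_2$, for $t\notin\mathcal T$;
- the outputs $Y_{1,t}$, for $t\in\mathcal T$.

Since the messages are independent,

$$nTJ_1\le I(M_1;O|M_2,\Sigma)+I(M_2;O|M_1,\Sigma)+I\big(M_1,M_2;(Y_{1,t})_{t\notin\mathcal T}\,\big|\,O,\Sigma\big). \tag{9}$$

The second term equals $nTI_2(u_2\wedge N_2)$. The first term equals

$$nTI_1(u_1)+I\big(M_1;(Y_{1,t})_{t\in\mathcal T}\,\big|\,G_1^n,M_2,\Sigma\big).$$

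Consider this last information and the third term of (9). In each block, subtract from $Y_{1,t}$ the linear estimates of the two signals given by (F2). For $t\in\mathcal T$, the signal of user 2 is known exactly. Given $\Sigma$, the two estimation errors are independent, so their variances add. The two informations therefore total at most

$$T\sum_t\mathbb E\,\psi\big(g_{11}\,\varepsilon(\kappa_{1,t}(E_1),u_1)+g_{12}\,\varepsilon(\kappa_{2,t}(E_2),u_2)\big).$$

By concavity, this is at most $nT\,\mathbb E\Gamma_1(u_1,u_2)$. ■

***Theorem 1)*** *For policies $\varphi_1,\varphi_2$ and profiles $f_1,f_2$, define*

$$\Psi_i^A=\mathbb E\inf_{u_1,u_2}\big[f_1(u_1)+f_2(u_2)+\Gamma_i(u_1,u_2)\big],\qquad c_i^A=\Psi_i^A-\mathbb Ef_j(N_j). \tag{10}$$

*The infimum is over $u_k\ge0$ for $k\in A$, with $u_k=0$ for $k\notin A$. The capacity region of (1) lies in the closure of the union of the polygons $\mathcal P(c)$ over all policies and profiles.*

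*Proof of Theorem 1)* Fix a code, and put $\sigma_k=I_k(N_k)-\mathbb Ef_k(N_k)$. We claim that there is one pair $f=(f_1,f_2)$ such that

$$\Xi_i^A(f):=\Psi_i^A+\sum_{k\in A}\sigma_k-J_i\ge0\qquad\text{for all }i,A. \tag{11}$$

The theorem follows from this claim. Indeed, by Fano's inequality,

$$R_i-o(1)\le J_i-I_j(N_j)\le c_i^A+\sum_{k\in A}\sigma_k-\sigma_j,$$

and (P1) and (P2) apply.

To prove (11), we use Fan's minimax theorem [13]. It states that $\max_x\inf_y\Phi=\inf_y\max_x\Phi$ if $x$ ranges over a compact convex set, $y$ ranges over a convex set, and the real function $\Phi$ is concave and upper semicontinuous in $x$ and convex in $y$.

Identify $f_k$ with its slope in $L^\infty(P_{E_k}\otimes dx)$. The pairs of profiles form a convex, weak-$*$ compact set. For every level $w$, the map

$$f_k\mapsto\mathbb Ef_k(w)=\mathbb E\int_0^\infty s_k(E_k,x)\Pr(w>x|E_k)\,dx$$

is affine and continuous.

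*Step 1: Ordered genies.* A *genie* is a joint law of $\boldsymbol S$ and bounded nonnegative pairs $u^{i,A}=(u_1^{i,A},u_2^{i,A})$, one for each $(i,A)$, such that

$$u_k^{i,A}=0\ \text{ for }k\notin A,\qquad u_i^{i,\{i\}}\le u_i^{i,\{1,2\}}. \tag{12}$$

The genies form a convex set under mixing. Let $\Xi_i^A(f,\mathfrak g)$ be (11) with the infimum in (10) replaced by evaluation at the pair $u^{i,A}$ of the genie $\mathfrak g$. For all weights $\zeta_i^A\ge0$, we have

$$\sum_{i,A}\zeta_i^A\,\Xi_i^A(f)=\inf_{\mathfrak g}\sum_{i,A}\zeta_i^A\,\Xi_i^A(f,\mathfrak g). \tag{13}$$

To see this, restrict the infima in (10) to the grid $2^{-m}\mathbb Z\cap[0,m]$ and choose measurable minimizers. For $i=1$, let $(u,v)$ be the minimizer for $A=\{1,2\}$ and $(u',0)$ the minimizer for $A=\{1\}$. If $u'>u$, then

$$\Gamma_1(u',v)+\Gamma_1(u,0)\le\Gamma_1(u,v)+\Gamma_1(u',0).$$

After exponentiation, this inequality reads $g_{11}g_{12}(2^{-u}-2^{-u'})(1-2^{-v})\ge0$. So $(u',v)$ and $(u,0)$ are also minimizers, and (12) can be enforced. The same holds for $i=2$. Dominated convergence as $m\to\infty$ gives (13).

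In particular, each $\Xi_i^A(f)$ is an infimum of continuous affine functions of $f$. It is therefore concave and upper semicontinuous.

*Step 2: Reduction to one weighted inequality.* Apply the minimax theorem to $f$ and the probability vectors $\zeta$. It then suffices to show that, for each $\zeta$, the maximum of (13) over $f$ is nonnegative. Apply the theorem again, to $f$ and $\mathfrak g$. It now suffices to find, for each fixed $\zeta$ and $\mathfrak g$, a pair $f$ with

$$\sum_{i,A}\zeta_i^A\,\Xi_i^A(f,\mathfrak g)\ge0. \tag{14}$$

*Step 3: Choice of the profiles.* Let $\delta_k$ be the function of Lemma 2 for user $k$ with $N=N_k$. Lemma 3 and the monotonicity of $f_j$ give

$$\Xi_i^A(f,\mathfrak g)\ge\mathbb 1(i\in A)\,\delta_i\big(u_i^{i,A}\big)+\mathbb 1(j\in A)\,\delta_j\big(u_j^{i,A}\wedge N_j\big).$$

In the resulting lower bound on (14), the terms involving user $k$ are

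$$\zeta_k^{\{1,2\}}\delta_k\big(u_k^{k,\{1,2\}}\big)+\zeta_k^{\{k\}}\delta_k\big(u_k^{k,\{k\}}\big),$$

together with nonnegative multiples of $\delta_k(w)$ for levels $w\le N_k$. By (12), Lemma 2 supplies a profile $f_k$ that makes their sum nonnegative. Doing this for $k=1,2$ proves (14). ■

***Remarks 2:***

1. The slope $s_k(e,x)$ can be read as the fraction of signal level $x$ that user $k$ keeps private.
2. Increments in signal to noise ratio come from [14], and conditioning on all other times is familiar from generalized EXIT functions [15]. Enhancing a link and comparing tail probabilities level by level, as in Lemma 2, is the method of Tse and Yates [7]. It was applied to ICs in [6], [9]. Lemma 3 is an ETW-type genie bound with adjustable strengths. The new point is the simultaneous statement (11).

We now compare the bounds. A *quantization* of $N_k$ is a random variable $\hat N_k\ge0$ determined by $E_k$ and an integer-valued function $K_k$ of $\boldsymbol S$. Write $[x]$ for an integer nearest to $x$.

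***Theorem 2)*** *Let $(R_1,R_2)$ lie in the polygon of Theorem 1 for some policies and profiles.*

*I. Suppose that $N_1$ and $N_2$ have quantizations with $\mathbb E|N_k-\hat N_k|\le d$ and $H(K_k|E_k)\le Th$ for $k=1,2$. Then $(R_1,R_2)$ is within $(\Delta,\Delta)$ of $\mathfrak R_{HK}$, where*

$$\Delta=1+d+2\sqrt h+2h.$$

*II. Put $H_k=H([N_k]\,|\,E_k)$. Then $(R_1,R_2)$ is within each of*

$$\big(5.3+H_2/T,\ 5.3\big)\qquad\text{and}\qquad\big(5.3,\ 5.3+H_1/T\big)$$

*of $\mathfrak R_{HK}$.*

*Proof of Theorem 2)* Suppose that we find trees and real numbers $\chi,\eta_k,\tau_k$ such that

$$\hat J_i^A\ge\Psi_i^A-\chi-\sum_{k\in A}\tau_k,\qquad\hat L_k\le\mathbb Ef_k(N_k)+\eta_k-\tau_k. \tag{15}$$

Put $\Delta_i=\chi+\eta_j$. Proposition 1, (P1) and (P3) then give $(R_1-\Delta_1,R_2-\Delta_2)\in\mathcal P(\hat c)$. If $R_j<\Delta_j$, silence user $j$ and use

$$T(R_i-\Delta_i)\le T\hat c_i^{\{j\}}\le I(X_i;Y_i|X_j,\boldsymbol S).$$

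In every case, $(R_1,R_2)$ is within $(\Delta_1,\Delta_2)$ of $\mathfrak R_{HK}$.

We construct two kinds of tree. In each construction the user and the value $E=e$ are fixed, and $g=2^N-1$ is that user's cross gain.

*The quantizer tree.* Let $p(m)=\Pr(K=m|E=e)$, and consider only those $m$ with $p(m)>0$. Let $\hat n_m$ be the corresponding value of $\hat N$, and let $m^*$ maximize $p$. Define

$$x_m=Tf(\hat n_m)+\frac1\rho\log\frac1{p(m)},\qquad y_m=x_{m^*}+\lceil x_m-x_{m^*}\rceil,$$

$$y=\min_my_m,\qquad\lambda_r=\max\{\hat n_m:y_m-y\le r\}.$$

The extrema exist because only finitely many $y_m$ lie below any bound.

Suppose the sequence first takes the value $u$ at index $r$. Then $u=\hat n_m$ for some $m$ with $y_m-y\le r$, and so $\nu(u)\le2^{-r}\le2^{y-x_m}$. Distinct values $u$ correspond to distinct $m$. Hence

$$\sum_u\big[\nu(u)\,2^{Tf(u)-y}\big]^\rho\le\sum_mp(m)=1. \tag{16}$$

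To bound $\hat L$, take the integer $r=y_K-y$ in (5), for which $\lambda_r\ge\hat N$. Since $f$ is nondecreasing and 1-Lipschitz,

$$f(\hat N)+\psi\big(g2^{-\hat N}\big)\le f(N)+\psi\big(2^{|N-\hat N|}\big).$$

Also $y_K-x_K\le\mathbb 1(K\ne m^*)$, and $1-p(m^*)\le-\log p(m^*)\le H(K|E=e)$. Writing $H=H(K|E)$, we conclude that the second part of (15) holds with

$$\tau=\frac{\mathbb Ey}T,\qquad\eta=\mathbb E\psi\big(2^{|N-\hat N|}\big)+\frac{H/\rho+\min(1,H)}T. \tag{17}$$

The number $\tau$ is finite because $0\le y\le y_K$.

*The staircase tree.* For integers $m\ge0$, put

$$b_m=\big\lfloor\sup\{u-f(u):f(u)\le m\}\big\rfloor\in\{0,1,\ldots,\infty\}.$$

Call $m$ a *corner* if $m=0$ or $b_m>b_{m-1}$. Let $\lambda_r=m+b_m$, where $m$ is the largest corner with $Tm\le r$. Then $\nu(m+b_m)\le2^{-Tm}$ for each corner $m$.

Fix $x\ge0$, and put

$$\mu=\inf_{u\ge0}2^{f(u)}(1+x2^{-u}),\qquad z_m=2^m+x2^{-b_m}.$$

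The definition of $b_m$ gives $z_m\ge\mu$. List the corners with $2^m\ge\mu/2$ in increasing order. For these, the ratios $\mu/z_m$ are at most $1,1,\frac12,\frac14,\ldots$ in turn. The other corners are finite in number and satisfy $x2^{-b_m}>\mu/2$. Listed in decreasing order, they obey the same bounds. Hence $\sum(\mu/z_m)^T\le6$, the sum being over corners, and so

$$\sum_u\nu(u)(1+x2^{-u})^{-T}\le6\sup_{u\ge0}\big[2^{f(u)}(1+x2^{-u})\big]^{-T}. \tag{18}$$

To bound $\hat L$, let $m$ be the largest corner not exceeding $\lceil f(N)\rceil$. Then $b_m\ge\lfloor N-f(N)\rfloor$. The choice $r=Tm$ in (5) gives the value

$$\log\big(2^m+g2^{-b_m}\big)\le f(N)+2.$$

So the second part of (15) holds with $\tau=0$ and $\eta=2$.

*Part I)* Give both users quantizer trees. By (16), the sum in (4) is at most

$$2^{\rho\sum_{k\in A}y^{(k)}}\ \sup_{u_1,u_2}2^{-\rho T[f_1(u_1)+f_2(u_2)+\Gamma_i(u_1,u_2)]}.$$

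Here $y^{(k)}$ is the number $y$ of user $k$, and the supremum has the same range as the infimum in (10). Thus (15) holds with $\chi=\omega(\rho)$. Since $\psi(2^x)\le1+x$ for $x\ge0$, equation (17) gives

$$\Delta_i\le1+d+\tfrac\rho2\log\mathrm e+h/\rho+h.$$

Choose $\rho=\min(1,\sqrt h)$ if $h>0$. If $h=0$, let $\rho\to0$ and use that $\mathfrak R_{HK}$ is closed.

*Part II)* Take $\rho=1$. Give user 1 the staircase tree, and give user 2 the quantizer tree with $\hat N_2=K_2=[N_2]$.

In (4), fix $u_2$ first. If $1\in A$, sum over $u_1$ using (18) with $x=g_{i1}/(1+g_{i2}2^{-u_2})$. Then, if $2\in A$, sum over $u_2$ using (16). This proves (15) with

$$\chi=\log\frac{\mathrm e}2+\frac{\log6}T,\qquad\eta_1=2,\qquad\eta_2\le\log(1+\sqrt2)+\frac{H_2+1}T.$$

Therefore

$$\Delta_1\le\log\big(6\mathrm e(1+\sqrt2)\big)+\frac{H_2}T<5.3+\frac{H_2}T,\qquad\Delta_2\le\log(12\mathrm e)<5.3.$$

The other statement follows by symmetry. ■

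Let $C_k=\sup_{\varphi_k}\mathbb EN_k$ be the ergodic capacity of the cross link leaving transmitter $k$. Without CSIT, $C_i\le\psi(P_i\,\mathbb E|S_{ji}|^2)$. Following [5], a link with power gain $W$ has *Jensen gap* at most $c_{JG}$ if $\log(a+\mathbb EW)-\mathbb E\log(a+W)\le c_{JG}$ for all $a>0$.

***Corollary 1)*** *The gap is at most each of the following quantities, under the stated condition.*

*a) $1$, if $|S_{21}|$ is a function of $E_1$ and $|S_{12}|$ is a function of $E_2$.*

*b) $5.3$, if at least one of the two conditions in a) holds.*

*c) $5.3+\log m$, if one cross link takes at most $m$ magnitudes given its transmitter's CSIT.*

*d) $7.8+\log(3+c_{JG})$, if there is no CSIT and one cross link has Jensen gap at most $c_{JG}$.*

*e) $5.3+\frac1T\log\big(\mathrm e\,(1+\min_kC_k)\big)$, with no condition.*

*f) $1+\frac1{2T}+2\sqrt h+2h$, where $h=\frac1T\log\big(\mathrm e\,(1+T\max_kC_k)\big)$, with no condition.*

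*Proof of Corollary 1)* We bound the quantities in Theorem 2 uniformly over the policies, and then apply Theorem 1.

For a), use Part I with $\hat N_k=N_k$ and $K_k$ constant. For b) and c), Part II applies with $H_k=0$ and $H_k\le\log m$, respectively.

For the other items, recall that adding an independent variable, uniform on a unit interval, to an integer variable gives a differential entropy equal to the original entropy. The exponential law maximizes entropy on $\mathbb R_+$ for a given mean. Hence

$$H([aN_k])\le\log\big(\mathrm e\,(1+a\,\mathbb EN_k)\big),\qquad a>0.$$

Taking $a=1$ in Part II proves e). Taking $K_k=[TN_k]$ and $\hat N_k=K_k/T$ in Part I proves f).

For d), let $g$ be the gain of the link in question, $N=\psi(g)$ and $\bar N=\psi(\mathbb Eg)$. Then $\mathbb E(\bar N-N)\le c_{JG}$ and $\mathbb E(N-\bar N)^+\le\mathbb E\psi(2^{N-\bar N})\le1$. So $\mathbb E|N-\bar N|\le c_{JG}+2$. The Laplace law maximizes entropy for a given mean absolute deviation, which gives $H([N])\le\log(2\mathrm e(c_{JG}+3))$. Now apply Part II. ■

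***Remarks 3:***

1. Item a) is the one-bit theorem of [1] for the channel (1). Item f) shows that, for every fixed fading law and CSIT, the same constant is approached as $T\to\infty$.
2. Item b) puts no restriction on the other three links. It includes the one-sided channel of [6].
3. Item c) gives 6.3 bits for on-off interference, for which the bound of [5] is infinite.
4. If $\min_kC_k=O(\log\mathrm{SNR})$, item e) gives a gap of $O(\log\log\mathrm{SNR})$, even when the shape of the fading law varies with the SNR. Theorem 1 then determines the generalized degrees of freedom region.
5. The staircase is a version of the classical discretization of concave functions in interpolation theory [16].

The converse method is exact for the *binary fading IC*, $Y_i=S_{ii}X_i\oplus S_{ij}X_j$. Here all variables are binary, the states are i.i.d. and known to the receivers, and there is no CSIT. Let $\alpha_i,\beta_i,\gamma_i$ be the probabilities that $(S_{ii},S_{ij})$ equals $(1,0),(0,1),(1,1)$, respectively.

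***Proposition 2)*** *For $s_1,s_2\in[0,1]$, put $s_k^A=s_k$ if $k\in A$ and $s_k^A=1$ otherwise. Define*

$$c_i^A=\alpha_is_i^A+\beta_is_j^A+\gamma_i\min\big(1,s_1^A+s_2^A\big)-(\beta_i+\gamma_i)s_j.$$

*The capacity region of the binary fading IC is the union of the sets $\mathcal P(c)\cap\mathbb R_+^2$ over $s_1,s_2\in[0,1]$.*

*Proof of Proposition 2)* For achievability, use uniform inputs and a time-sharing variable $Q$ uniform on $[0,1]$. Let $U_1$ be constant if $Q<s_1$, and let $U_1=X_1$ otherwise. Let $U_2$ be constant if $Q>1-s_2$, and let $U_2=X_2$ otherwise. Then (3) equals $c_i^A$.

For the converse, fix a code. Let $\mathcal T$ contain each time independently with probability $p$, and put $F_k(p)=\frac1nH(X_{k,\mathcal T}|\mathcal T)$. Its derivative is

$$F_k'(p)=\frac1n\sum_tH\big(X_{k,t}\,\big|\,X_{k,\mathcal T\setminus\{t\}},\mathcal T\setminus\{t\}\big),$$

which lies in $[0,1]$ and is nonincreasing in $p$. Put $q_j=\beta_i+\gamma_i$, $s_j=F_j'(q_j)$ and $\sigma_j=F_j(q_j)-s_jq_j$. By concavity and $F_k(p)\le p$,

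$$F_k(p)\le s_k^Ap+\sigma_k\mathbb 1(k\in A). \tag{19}$$

At the times when both links are on, we may either reveal both inputs or bound the output by one bit. Hence

$$\tfrac1nH(Y_i^n|\boldsymbol S^n)\le\min\big\{F_i(\alpha_i+\gamma_i)+F_j(\beta_i+\gamma_i),\ \gamma_i+F_i(\alpha_i)+F_j(\beta_i)\big\}.$$

Fano's inequality gives $R_i-o(1)\le\frac1nH(Y_i^n|\boldsymbol S^n)-F_j(q_j)$. By (19), this is at most $c_i^A+\sum_{k\in A}\sigma_k-\sigma_j$. Properties (P1) and (P2), with the compactness of $[0,1]^2$, finish the proof. ■

***Remark 4:*** Take independent links, with direct links on with probability $p_d$ and cross links on with probability $p_c$. Consider the moderate regime $p_d/(1+p_d)<p_c<p_d$, left open in [8], [9]. Put $\gamma=p_dp_c$, $\delta=p_d-p_c$ and $s=(s_1+s_2)/2$. Then (2) gives

$$R_1+R_2\le\min\{p_d+p_c-\gamma+s\delta,\ \ 2p_c-2s(\gamma-\delta)\}.$$

The maximum over $s$ is $p_d+p_c-\gamma+\delta(\gamma-\delta)/(2\gamma-\delta)$. This is the sum rate achieved in [8, Th. 1] by an HK scheme with time sharing, so that scheme is sum-rate optimal.

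The theorem of [1] allows any stationary ergodic state process. The last result shows that this generality is lost once the CSIT hypothesis is dropped, even for one transmitter. The example uses the blind alignment idea of Jafar [17].

***Proposition 3)*** *Let $T=1$ and $P_1=P_2=P$, with no CSIT. There is a stationary ergodic state process with $S_{21}=0$ for which the gap to the region $\mathfrak R_{HK}$ of its marginal law is at least $\frac1{16}\psi(P)-\frac12$.*

*Proof of Proposition 3)* Let $S_{11}=1$, and let $S_{12,t}$ be i.i.d. uniform on $\{0,1\}$. Independently, let $S_{22,t}$ alternate between 0 and 1, with a uniformly random initial value. This process is stationary and ergodic.

Let both users employ Gaussian codebooks, and let user 2 send each symbol twice in succession. Exactly one copy reaches receiver 2, so $R_2=\frac12\psi(P)$ is achievable. In each pair of times, the interference at receiver 1 is absent with probability $\frac14$. Otherwise it lies on a known line in $\mathbb C^2$ and can be projected out. So $R_1=\frac58\psi(P)$ is achievable simultaneously, and the sum rate is $\frac98\psi(P)$.

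The region $\mathfrak R_{HK}$ depends only on the marginal law. It is therefore contained in the capacity region for i.i.d. states with that law. For such states, $S_{22}$ and $S_{12}$ have the same distribution. Fano's inequality then gives $R_2\le I_2(N_2)+o(1)$ and $R_1\le J_1-I_2(N_2)+o(1)$. Lemma 3 with $u_1=u_2=0$ gives $J_1\le\psi(2P)\le\psi(P)+1$. Comparing the two sum rates proves the claim. ■

### *Discussion on the remaining gap:*

The strongest conceivable statement is that one universal constant bounds the gap for every state process and every CSIT. Proposition 3 disproves this for stationary ergodic processes. For the channel (1), Corollary 1 proves it when one cross link has bounded conditional entropy on the logarithmic scale, and also when $T$ is at least of order $\log(2+\min_kC_k)$.

We have neither proved nor disproved it when $T$ is small and both cross links are spread over very many scales unknown to their transmitters. In that case our bound is doubly logarithmic. The loss comes from the terms $\log(1/p(m))$ in the quantizer tree, which pay for the sum over levels in (16). We do not know whether the loss belongs to the scheme or to the outer bound.

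The constants are not optimized. For mild fading, specialized estimates can be smaller, as with the 1.83 bits of [5] for fast Rayleigh fading.
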